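\documentclass[10pt]{article}
\usepackage[margin=2.54cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\LPOPT}{\mathrm{LPOPT}}
\DeclareMathOperator{\conv}{conv}

\begin{document}
\title{Prophet Matching with Probing and Commitment: A Proof by Convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study online bipartite matching when the edges of an arriving vertex exist
with known probabilities and have to be probed, subject to commitment and to a
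downward-closed constraint. The online vertices have independent types with known
distributions. The benchmark is the best offline probing algorithm, which may
interleave its probes at different vertices. We give a short, self-contained proof
of the two guarantees of Borodin, MacRury and Rakheja, for their own algorithms
and in full generality:
\begin{enumerate}
\item a competitive ratio of $1/2$ when the arrival order is adversarial;
\item a competitive ratio of $1-1/e$, with non-adaptive probes, when the arrival
order is uniformly random.
\end{enumerate}
The difficult step in earlier proofs is to show that a configuration LP bounds the
benchmark. They pass to a relaxed matching problem and build a second algorithm
that imitates an optimal one. We replace this with a two-case induction on the
decision tree of the benchmark itself, which uses only convexity.
\end{abstract}

\section{Introduction}

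In a stochastic probing problem, the algorithm learns whether an option is
available only by trying it, and it cannot try everything. Chen et
al.~\cite{Chen} introduced the matching version, motivated by kidney exchange and
online dating. Each edge exists with a known probability, each vertex tolerates
a limited number of probes (its \emph{patience}), and a successful probe commits
the algorithm to the edge. Bansal et al.~\cite{Bansal} considered bipartite graphs
in which one side arrives online, drawn i.i.d.\ from a known distribution. Brubach
et al.~\cite{BSSX} later reached a competitive ratio of $0.46$ in that model.

Borodin, MacRury and Rakheja~\cite{BMR} (see also the journal version~\cite{BM})
allowed non-identical distributions and arbitrary downward-closed probing
constraints. They proved ratios of $1/2$ for adversarial order and $1-1/e$ for
random order, which extend the bounds of Alaei et al.~\cite{AHL} and Ehsani et
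al.~\cite{Ehsani} for matching without probing. Their algorithms round a
configuration LP. Brubach et al.~\cite{BGMS} found this LP independently, and
compared it with a weaker benchmark that must finish with one online vertex
before it starts on another. Most of the work in~\cite{BMR} goes into showing that
the LP also bounds a benchmark that moves back and forth between vertices. The
most direct earlier proof of such a bound that we know is that of Derakhshan,
Ghasemi and MacRury~\cite[Appendix~A]{DGM}, for patience constraints in a model
with actions.

We give a simpler proof of this bound and, with it, of both competitive ratios.
The argument occupies Sections~\ref{sec:relax} and~\ref{sec:round} and relies on
no outside result. Section~\ref{sec:overview} compares it with the earlier proofs.

\section{Preliminaries and Our Results}\label{sec:prelim}

Let $U$ be a finite set of \textbf{offline vertices} and $B$ a finite set of
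\textbf{types}. A type $b$ has a weight $w_{u,b}\ge 0$ and a probability
$p_{u,b}\in[0,1]$ for each $u\in U$, and a \textbf{probing constraint} $\C_b$. We
name the edges at an online vertex by their offline endpoints, so $\C_b$ is a
family of strings of distinct letters from $U$. It is assumed to be
\textbf{downward-closed}: it contains the empty string $\lambda$, and deleting a
letter from a member leaves a member. (In~\cite{BMR} it is also closed under
permutations, which we shall not need.)

There are $n$ \textbf{online vertices} $v_1,\dots,v_n$. Their types
$b_1,\dots,b_n$ are independent, with $\Pr[b_i=b]=r_i(b)$. The data listed so far,
without the realized types, form a \textbf{known i.d.\ input}. The realized types
determine a \textbf{stochastic graph} $G$, in which the edge $(u,v_i)$ has weight
$w_{u,b_i}$ and is \textbf{active} with probability $p_{u,b_i}$, independently of
the other edges.

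An algorithm learns whether an edge is active by \textbf{probing} it. No edge is
probed twice, and the probes at $v_i$, read in order, must form a string of
$\C_{b_i}$. \textbf{Commitment} means that an edge found to be active is accepted
or discarded, for good, before the next probe. The accepted edges must form a
matching $\M$, whose weight we write as $w(\M)$. We require these rules for all
outcomes of the probes. This is no restriction, since after an outcome of
probability zero an algorithm can discard the edge and stop.

An \textbf{offline} algorithm sees $G$ and may probe its edges in any adaptive
order. The \textbf{adaptive benchmark} is an offline algorithm that maximizes
$\E[w(\M)]$ on each $G$, and $\OPT$ is its expected weight, averaged over $G$.

An \textbf{online} algorithm starts with only the known i.d.\ input. The online
vertices arrive one at a time. When $v_i$ arrives, the algorithm is told $i$ and
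$b_i$, and it must complete its probes at $v_i$ before the next arrival. In the
\textbf{adversarial order model} (AOM), the order is an arbitrary function of the
input and is not announced. In the \textbf{random order model} (ROM), it is
uniform and independent of everything else. The algorithm is
\textbf{non-adaptive} if the string probed at $v_i$ is drawn from a distribution
that depends only on the input, $i$ and $b_i$.

The following are the main theorems of~\cite{BMR}. Algorithm~\ref{alg:main} and
its two acceptance rules are stated in Section~\ref{sec:round}.

\begin{theorem}\label{thm:aom}
For every known i.d.\ input and every arrival order, Algorithm~\ref{alg:main} with
rule \eqref{rule:aom} returns a matching $\M$ with $\E[w(\M)]\ge\frac12\OPT$.
\end{theorem}

\begin{theorem}\label{thm:rom}
For every known i.d.\ input in the random order model, Algorithm~\ref{alg:main}
with rule \eqref{rule:rom} returns a matching $\M$ with
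$\E[w(\M)]\ge\left(1-\frac1e\right)\OPT$. The algorithm is non-adaptive.
\end{theorem}

\begin{remark}
The two versions of Algorithm~\ref{alg:main} are the algorithms called ``Known
I.D.\ -- AOM -- Modified'' and ``Known I.D.\ -- ROM -- Modified'' in~\cite{BMR}.
The constant $1/2$ is optimal, as the model includes the single-item prophet
inequality.
\end{remark}

\subsection{An Overview of Our Techniques}\label{sec:overview}

For a type $b$ and a string $\sigma$, let $\mu_b(\sigma)\in\mathbb{R}^U$ be the
vector whose $u$-coordinate is the probability that $u$ is the first active edge
of $\sigma$. If $\one_u$ is the unit vector of $u$, and $u\sigma$ is the string $u$
followed by $\sigma$, then
\begin{equation}\label{eqn:mu}
\mu_b(\lambda)=0,\qquad
\mu_b(u\sigma)=p_{u,b}\,\one_u+(1-p_{u,b})\,\mu_b(\sigma).
\end{equation}
For a family $\C$ of strings, put $P_b(\C):=\conv\{\mu_b(\sigma):\sigma\in\C\}$.
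The configuration LP chooses a vector $y_{i,b}$ for each $i\in[n]$ and $b\in B$:
\begin{equation}\label{LP}\tag{LP-config-id}
\begin{aligned}
\text{maximize}\quad & \sum_{i,b,u} w_{u,b}\,r_i(b)\,y_{i,b}(u)\\
\text{subject to}\quad & \sum_{i,b} r_i(b)\,y_{i,b}(u)\le 1 && \forall u\in U,\\
& y_{i,b}\in P_b(\C_b) && \forall i\in[n],\ b\in B.
\end{aligned}
\end{equation}
The last constraint says that $y_{i,b}=\sum_\sigma x_{i,b}(\sigma)\mu_b(\sigma)$
for some distribution $x_{i,b}$ on $\C_b$. Taking the numbers
$r_i(b)x_{i,b}(\sigma)$ as variables gives the LP as it is written in~\cite{BMR}.
Let $\LPOPT$ be its optimal value.

\begin{theorem}\label{thm:relax}
For every known i.d.\ input, $\OPT\le\LPOPT$.
\end{theorem}

The obstacle is that the benchmark need not follow any one string at a vertex $v$.
A failed probe at $v$ can send it to another vertex, and what happens there can
decide its next probe at $v$. The earlier proofs deal with this by constructing a
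better-behaved algorithm. Both introduce a relaxed problem, in which an offline
vertex need only be matched at most once in expectation, and take an optimal
algorithm for it.
\begin{itemize}
\item In~\cite{BMR}, this algorithm is first normalized so that it never discards
an edge. The probabilities of its probing prefixes are rescaled and shown to
satisfy a system of inequalities. A separate rounding procedure turns them into
distributions on strings, and the resulting algorithm is checked to be feasible
and optimal.
\item In~\cite{DGM}, where discarding is not allowed, a second algorithm handles
the vertices one at a time, simulating the first on all other edges. It too is
checked to be feasible and optimal. The strings are then extracted by fixing the
simulated outcomes and following the branch on which every probe at the vertex
fails.
\end{itemize}

We construct no second algorithm and use no relaxed problem. The LP asks only that
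the benchmark's matching probabilities at $v$ lie in a certain convex set, and this
can be checked one probe at a time. A probe that cannot match $v$ takes an average
of two such vectors. A probe that can match $v$ applies the affine map in
\eqref{eqn:mu}, which puts a letter in front of each string. Interleaved probes,
discarded edges and random types are then all handled by the same fact, that a
convex set is closed under averaging.

Several ideas here have precedents. Induction on the root of a decision tree is a
standard tool in stochastic probing; see Adamczyk~\cite{Adamczyk} and Bradac et
al.~\cite{BSZ}. Relaxing a process one component at a time is familiar from weakly
coupled dynamic programs~\cite{AM}. If our induction is unrolled, the strings it
produces are in substance the all-fail branches of~\cite{DGM} (compare the
``stem'' of Gupta et al.~\cite{GNS}). The gain is that they never have to be
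described or analyzed. The two acceptance rules, and the short calculations for
them, are not new. They are the single-item contention resolution schemes of Ezra
et al.~\cite{Ezra} (see also Alaei~\cite{Alaei}) and of Lee and Singla~\cite{LS}.
We carry out both calculations from one formula that already accounts for types.

\section{Relaxing the Adaptive Benchmark via \ref{LP}}\label{sec:relax}

Fix $G$ and an online vertex $v$ of type $b$. A deterministic offline algorithm
on $G$ is a finite binary tree $T$. Each internal node names an edge to probe, and
says whether the edge is to be accepted or discarded if it is active. No edge
occurs twice on a root-to-leaf path. Let $m(T)\in\mathbb{R}^U$ be the vector whose
$u$-coordinate is the probability that $T$ accepts $(u,v)$.

\begin{lemma}\label{lem:convex}
Let $\C$ be downward-closed. Suppose that on every root-to-leaf path of $T$, the
probes at $v$ form a string of $\C$ and at most one edge at $v$ is accepted. Then
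$m(T)\in P_b(\C)$.
\end{lemma}

\begin{proof}
We use induction on the depth of $T$, for all $\C$ at once. If $T$ is a leaf, then
$m(T)=0=\mu_b(\lambda)$. Otherwise the root probes an edge $e$, which is active
with some probability $p$, and moves to a subtree $T_1$ if $e$ is active and to
$T_0$ if not. Neither subtree probes $e$, so their behaviour is independent of its
state.

\emph{Case 1: $e$ is not incident to $v$, or it is to be discarded.} Then
\[
m(T)=p\,m(T_1)+(1-p)\,m(T_0).
\]
Both subtrees satisfy the hypothesis with the same $\C$, since $\C$ is closed under
deleting a first letter. So $m(T_0)$ and $m(T_1)$ lie in the convex set $P_b(\C)$,
and hence so does $m(T)$.

\emph{Case 2: $e=(u,v)$, and it is to be accepted.} The subtree $T_0$ satisfies the
hypothesis with the downward-closed family $\C':=\{\sigma:u\sigma\in\C\}$. So
$m(T_0)=\sum_\sigma x(\sigma)\mu_b(\sigma)$ for some distribution $x$ on $\C'$.
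Since $T_1$ accepts no edge at $v$, \eqref{eqn:mu} gives
\[
m(T)=p\,\one_u+(1-p)\,m(T_0)
=\sum_{\sigma\in\C'}x(\sigma)\,\mu_b(u\sigma)\in P_b(\C).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:relax}]
Let $y_{i,b}(u)$ be the probability that the benchmark accepts $(u,v_i)$, given
that $b_i=b$, with $y_{i,b}:=0$ if $r_i(b)=0$. Once the other types and any coins
of the benchmark are fixed as well, Lemma~\ref{lem:convex} applies with $v=v_i$.
Thus $y_{i,b}$ is an average of points of $P_b(\C_b)$, and so lies in $P_b(\C_b)$.
The sum $\sum_{i,b}r_i(b)y_{i,b}(u)$ is the probability that the benchmark matches
$u$, which is at most $1$. Hence $y$ is feasible, and its objective value is
$\OPT$.
\end{proof}

\section{Proving Theorems~\ref{thm:aom} and~\ref{thm:rom}}\label{sec:round}

Let $y$ be an optimal solution of \ref{LP}, with distributions $x_{i,b}$ as in
Section~\ref{sec:overview}. Put $z_{u,i}:=\sum_b r_i(b)y_{i,b}(u)$, so that
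$\sum_i z_{u,i}\le1$ for each $u$. Write $j\prec i$ if $v_j$ arrives before $v_i$.

In the ROM, the algorithm draws $n$ independent uniform points of $[0,1]$ in
advance and gives the $k$th smallest to the $k$th arrival. Let $t_i$ be the point
given to $v_i$. Since the order is uniform, $t_1,\dots,t_n$ are independent and
uniform, and almost surely $j\prec i$ exactly when $t_j<t_i$. The two acceptance
rules are
\begin{align}
a_{u,i}&:=\Bigl(2-\sum_{j\prec i}z_{u,j}\Bigr)^{-1},\tag{AOM}\label{rule:aom}\\
a_{u,i}&:=\exp(-t_i\,z_{u,i}).\tag{ROM}\label{rule:rom}
\end{align}
Each gives a number in $[0,1]$ that is known when $v_i$ arrives.

\begin{algorithm}[H]
\caption{Known I.D.\ Arrivals}\label{alg:main}
\begin{algorithmic}[1]
\For{each online vertex $v_i$, in order of arrival}
\State Draw $\sigma$ from $x_{i,b_i}$ and probe its edges in order.
\State At the first active edge $(u,v_i)$, if any, make a \textbf{bid} for $u$
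independently with probability $a_{u,i}$.
\State Accept this edge at once if a bid is made and $u$ is unmatched. Discard all
other active edges.
\EndFor
\end{algorithmic}
\end{algorithm}

The algorithm respects the probing constraints and commitment, and under either
rule it is non-adaptive.

Condition on the arrival order and, in the ROM, on $t_1,\dots,t_n$. The numbers
$a_{u,i}$ are then constants. Whether $v_i$ bids for $u$ depends only on its own
type, string, edge states and coin, so different vertices bid independently. The
vertex $v_i$ has type $b$ and bids for $u$ with probability
$r_i(b)y_{i,b}(u)a_{u,i}$. Summing over types, each $v_j$ bids for $u$ with
probability $a_{u,j}z_{u,j}$. Since $u$ is matched to its first bidder, removing
the conditioning gives
\begin{equation}\label{eqn:product}
\Pr\bigl[b_i=b\text{ and }(u,v_i)\in\M\bigr]=r_i(b)\,y_{i,b}(u)\,c_{u,i},
\qquad
c_{u,i}:=\E\Bigl[a_{u,i}\prod_{j\prec i}(1-a_{u,j}z_{u,j})\Bigr].
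\end{equation}
Multiply by $w_{u,b}$ and sum over $i$, $b$ and $u$. By Theorem~\ref{thm:relax},
\[
\E[w(\M)]\ \ge\ \Bigl(\min_{u,i}c_{u,i}\Bigr)\LPOPT\ \ge\
\Bigl(\min_{u,i}c_{u,i}\Bigr)\OPT .
\]
It remains to compute $c_{u,i}$. We fix $u$ and drop it from the notation.

\begin{proof}[Proof of Theorem~\ref{thm:aom}]
Number the vertices in order of arrival, and let $s_j:=z_1+\dots+z_j$, with
$s_0:=0$. Then $a_j=1/(2-s_{j-1})$, and the product telescopes:
\[
c_i=\frac1{2-s_{i-1}}\prod_{j<i}\frac{2-s_j}{2-s_{j-1}}=\frac12.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rom}]
Given $t_i=t$, the vertices $v_j$ with $j\ne i$ contribute independent factors to
the product in \eqref{eqn:product}. The factor of $v_j$ is $1-z_je^{-t_jz_j}$ if
$t_j<t$, and $1$ otherwise. Its mean is $1-\int_0^t z_je^{-sz_j}\,ds=e^{-tz_j}$.
Hence
\[
c_i=\int_0^1 e^{-tz_i}\prod_{j\ne i}e^{-tz_j}\,dt
\ \ge\ \int_0^1e^{-t}\,dt=1-\frac1e.\qedhere
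\]
\end{proof}

\section{Efficiency of the Algorithms}\label{sec:efficiency}

The algorithms are those of~\cite{BMR}, so our proof has no effect on their running
time. The only costly step is solving \ref{LP}. For patience constraints this takes
polynomial time, by the ellipsoid method and a dynamic program for a single online
vertex~\cite{BGMS,Purohit}.

A separate theorem of~\cite{BMR} asserts polynomial running time for all
downward-closed constraints, given a membership oracle. We neither use nor reprove
it, and the following example shows that it cannot hold in that generality.

\begin{remark}
Take $n=1$, $|U|=2k$, and one type with all weights $1$ and all probabilities
$1/2$. For a $k$-element set $S\subseteq U$, let the constraint consist of all
strings of length less than $k$ together with all orderings of $S$. This family is
closed under substrings and permutations. The LP constraints at the offline
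vertices hold automatically, and a string of length $\ell$ has value $1-2^{-\ell}$.
So every optimal distribution is supported on orderings of $S$, and solving the LP
identifies $S$. But a membership query tests at most one candidate for $S$. If $S$
is uniformly random, then $q$ queries identify it with probability at most
$(q+1)/\binom{2k}{k}$.
\end{remark}

\section{Conclusion and Open Problems}

Both competitive ratios follow from Lemma~\ref{lem:convex} and the product formula
\eqref{eqn:product}. The lemma uses commitment in one place: whether an edge will be
accepted is settled at the node that probes it. It therefore says nothing about a
benchmark that chooses its matching after all of its probes, and we leave open the
question in~\cite{BMR} about that benchmark. Without probing constraints, the ratio
$1-1/e$ for random order has been improved to $0.641$~\cite{CHLT}. We do not know
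whether adaptive probes allow a similar improvement under arbitrary downward-closed
constraints.

\end{document}
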